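# Fermion field as inflaton with a red spectrum, dark matter and dark energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A classical Dirac field with a curvature coupling $F(\Psi)R$ and a potential $V(\Psi)$ can reproduce the expansion rates of inflation, dark matter and dark energy. We ask whether it can also produce the observed primordial perturbations. The linearized Einstein–Dirac equations are reduced to an explicit unconstrained system, valid for any angle between the wave vector and the spin, and two cases are analysed. In the first, $F$ and $V$ are monomials. The spectrum is then red, and every pair $(n_s,r)$ with $17/19\le n_s<1$ below the line of canonical power-law inflation is attained. For instance, $F\propto\Psi^{1/40}$ and $V\propto\Psi^{3/50}$ give $n_s\simeq0.968$ and $r<0.031$. In the second case the same field leaves inflation and becomes cold dark matter and dark energy, with $F>0$ and well-posed linear equations at all times.

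## 1 Introduction

Inflation, dark matter and dark energy are usually attributed to three unrelated constituents of the Universe. A classical Dirac field might replace all three, since suitable functions of its bilinear $\Psi$ yield a wide range of expansion histories [1–3]. Grams, de Souza and Kremer [4] coupled such a field to the curvature and selected $F$ and $V$ by Noether symmetry. They found an exponential inflation, and a second model that passes from a power-law inflation to the present acceleration. The latter inflation takes place where $F<0$. Stability was estimated by replacing the spinor with a fluid, and no primordial spectrum was computed.

The spectrum has been the main obstacle for these models. Armendáriz-Picón and Greene [1] estimated a blue index $n_s=4$ for minimal coupling. Watanabe [5] found a nearly flat spectrum with torsion, but left the metric unperturbed. Benisty et al. [6] obtained $n_s=0.97$ and $r=0.08$ for a linear coupling by using the slow-roll formulas of a scalar field. Farnsworth, Lehners and Qiu [7] perturbed the Einstein–Dirac equations themselves, without the coupling $F$. They showed that the spin mixes scalar, vector and tensor modes, and found solutions for wave vectors parallel or orthogonal to it. Recent studies keep only scalar perturbations [8] or use a fluid description [9].

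Here the spectra are derived from the complete linearized equations of the spinor and the metric. We obtain three results.

1. All constraints can be solved in closed form. The sectors mix through a single term.
2. Let $F\propto\Psi^p$ and $V\propto\Psi^q$, with $0<p<2/3$. Define $\kappa=27p^2/(2-3p)^2$ and $\epsilon=3(q-2p)/(2-3p)$, and suppose $\kappa<\epsilon\le1/20$. The modes that leave the horizon after the spin density has fallen well below the Hubble rate have $n_s=1-2\epsilon/(1-\epsilon)$. As $\kappa$ varies, $r$ takes every value in $(0,16\epsilon)$, and $r\le16\kappa^2/(\epsilon-\kappa)$ when $2\kappa\le\epsilon$.
3. Explicit functions $F>0$ and $V$ join this inflation to a dark matter era and a dark energy era.

Several ingredients are known. We use the gauge and constraint method of Maldacena [10] and the standard spectra of power-law inflation [11]. Fluids with an analogous coupling were studied in [12]. The suppression of $r$ by a transient growth before horizon crossing is familiar from two-field inflation [13–15].

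Section 2 gives the action, and section 3 the background and perturbed field equations. The monomial case is treated in section 4 and the unified model in section 5. Section 6 contains the conclusions and the limitations. The quadratic Lagrangian is derived in the Appendix. The signature is $(+,-,-,-)$, the units are $8\pi G=c=\hbar=1$, and $F=1/2$ corresponds to Einstein's gravity.

## 2 Action

We consider the fermionic action of [4],

$$I=\int d^4x\sqrt{-g}\Big\{F(\Psi)R+\frac i2\big[\bar\psi\Gamma^\mu D_\mu\psi-(D_\mu\bar\psi)\Gamma^\mu\psi\big]-V(\Psi)\Big\},\tag{1}$$

where $\psi$ has commuting components. In [4], $\Psi$ is the pseudo-scalar. A constant chiral rotation turns $i\bar\psi\gamma^5\psi$ into $\bar\psi\psi$ and preserves the kinetic term, so we may set $\Psi=\bar\psi\psi$.

For $F>0$, define

$$\tilde g_{\mu\nu}=2Fg_{\mu\nu},\quad \tilde\psi=\frac{\psi}{(2F)^{3/4}},\quad S=\frac{\Psi}{(2F)^{3/2}},\quad U=\frac{V}{(2F)^2},\quad \phi=\sqrt{\tfrac32}\ln 2F .\tag{2}$$

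Thus $S$ is the scalar bilinear of $\tilde\psi$. We assume $dS/d\Psi\ne0$. The Dirac kinetic term $L_D$ is conformally invariant, and (1) becomes

$$I=\int d^4x\sqrt{-\tilde g}\,\Big\{\tfrac12\tilde R+\tfrac12(\partial\phi)^2-U+L_D\Big\}.\tag{3}$$

Here $\phi$ and $U$ are functions of $S$, so no new field has been introduced. All quantities below refer to this frame.

## 3 Field equations for the fermion field

### 3.1 Background

Take a spatially flat Friedmann–Robertson–Walker metric with $H=\dot a/a>0$. In the Dirac representation, take a spinor at rest with spin along the third axis,

$$\tilde\psi=\sqrt S\,e^{-i\int M dt}(1,0,0,0)^T .$$

Its energy-momentum tensor is isotropic [1, 7], and the field equations are

$$S=\frac{n}{a^3},\qquad 3H^2=\tfrac12\dot\phi^2+U,\qquad -2\dot H=\dot\phi^2+MS,\tag{4}$$

with $n>0$ constant. The last equation determines the effective mass $M$. We shall use the parameters

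$$\kappa=\frac{\dot\phi^2}{2H^2}=\frac{27}{4}\Big(\frac{d\ln F}{d\ln S}\Big)^2,\quad \mu=\frac{MS}{2H^2},\quad \lambda=3-\kappa,\quad s=\frac SH,\tag{5}$$

so that $U=\lambda H^2$ and $\epsilon\equiv-\dot H/H^2=\kappa+\mu$. We assume $U\neq0$.

### 3.2 Perturbations

Since $\dot S\ne0$, we may use slices on which $S$ is unperturbed. The tetrad is adapted to these slices, with triad

$$e_{aj}=a\,e^{\zeta}\,(e^{h/2})_{aj},\tag{6}$$

where $h_{ij}$ is symmetric, transverse and traceless. For $k\neq0$ this fixes the coordinate and Lorentz gauges completely, so no equation is lost by imposing it in the action [16]. As $F$ is unperturbed, $\zeta$ and $h$ are the same in both conformal frames.

The weighted spinor $\chi=(\det e)^{1/2}\tilde\psi$ is written as

$$\chi=\sqrt n\,e^{-i(\int Mdt+\vartheta)}\begin{pmatrix}\sqrt{e^{3\zeta}+|\xi|^2-|z|^2}\\ z\\ \xi\end{pmatrix},\qquad \boldsymbol\sigma\!\cdot\!\nabla\xi=|\nabla|\begin{pmatrix}X+iY\\ y\end{pmatrix}.\tag{7}$$

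This solves the condition $\delta S=0$ identically. Here $\xi$ is a two-spinor, $\vartheta,X,Y$ are real fields, and $z,y$ are complex fields. With $P=k/a$, define

$$G=X-\frac{P\zeta}{2H}+\frac{SY}{4H},\qquad \mathbf J=(2\,\mathrm{Re}\,z,\;2\,\mathrm{Im}\,z,\;3\zeta)-\tfrac12(h_{13},h_{23},h_{33}),\tag{8}$$

and let $\mathbf J^T$ be the part of $\mathbf J$ orthogonal to $\mathbf k$.

The lapse, the shift and $\vartheta$ are eliminated in the Appendix. The resulting quadratic Lagrangian is

$$\mathcal L=a^3\Big(L_1+L_2+L_3-\frac{S^2}{16}|\mathbf J^T|^2\Big),\tag{9}$$

where

$$\begin{aligned}
L_1={}&3\dot\zeta^2-\kappa P^2\zeta^2+4PG(\dot\zeta+\mu H\zeta)+4\big(P^2/\lambda+\mu H^2\big)G^2\\
&+SY(2\dot G-2\mu HG-\lambda P\zeta)+\big(4\mu H^2+\lambda S^2/4\big)Y^2,\\
L_2={}&S\big[\mathrm{Re}\,i(z^*\dot z+y^*\dot y+2Pz^*y)+2M|y|^2\big],\\
L_3={}&\tfrac18\big[\dot h_{ij}\dot h_{ij}-P^2h_{ij}h_{ij}+\tfrac12S\,\varepsilon_{ij3}h_{il}\dot h_{jl}\big].
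\end{aligned}\tag{10}$$

No slow-roll or small-spin approximation has been made. The mixing noted in [7] is entirely contained in the last term of (9).

Let a prime denote $d/d\ln a$, and put

$$x=\frac{k}{aH},\qquad \Pi=6\zeta'+4xG,\qquad C=4\mu+\frac{4\kappa}{3\lambda}x^2,\qquad C_1=4\mu+\frac{\lambda s^2}{4}.$$

The Euler–Lagrange equations of (9) are

$$\zeta'=\tfrac16\Pi-\tfrac23xG,\tag{11}$$

$$\Pi'=-(3-\epsilon)\Pi-2\kappa x^2\zeta+4\mu xG-\lambda xsY-\tfrac38s^2J^T_3,\tag{12}$$

$$G'=\mu G+\tfrac12\lambda x\zeta-C_1Y/s,\tag{13}$$

$$s(Y'+\mu Y)=CG+\tfrac13x(\Pi+6\mu\zeta),\tag{14}$$

$$z'=-xy-\tfrac i8s\,(J^T_1+iJ^T_2),\qquad y'=xz+4i\mu y/s,\tag{15}$$

$$h_{il}''+(3-\epsilon)h_{il}'+x^2h_{il}=\big[\tfrac12s\,\varepsilon_{ij3}h'_{jl}+\tfrac14s^2J^T_i\delta_{l3}\big]^{TT},\tag{16}$$

where $TT$ is the symmetric transverse traceless projection. After splitting $z$ and $y$ into real fields, all coefficients are real. We may therefore work with real mode amplitudes.

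### 3.3 Short wavelengths

Suppose that $\kappa,\mu,\lambda>0$, and fix a compact time interval. For $x\ge1$, use the variables $\mathbf v=(x\zeta,\,sY,\,\Pi,\,xG)$ together with $z,y,xh,h'$. Apart from terms whose coefficients are bounded uniformly in $\mathbf k$, equations (11)–(14) read

$$\mathbf v'=x\begin{pmatrix}0&\mathsf B_1\\ \mathsf B_2&0\end{pmatrix}\mathbf v,\qquad 
\mathsf B_1=\begin{pmatrix}\frac16&-\frac23\\[2pt] \frac13&\frac{4\kappa}{3\lambda}\end{pmatrix},\quad 
\mathsf B_2=\begin{pmatrix}-2\kappa&-\lambda\\[2pt] \frac\lambda2&-\frac{C_1}{s^2}\end{pmatrix}.$$

Multiplication gives

$$-\mathsf B_1\mathsf B_2=\begin{pmatrix}1&-8\mu/(3s^2)\\0&c_*^2\end{pmatrix},\qquad c_*^2=1+\frac{16\kappa\mu}{3\lambda s^2}>1 .\tag{17}$$

The $4\times4$ matrix thus has the distinct eigenvalues $\pm i$ and $\pm ic_*$. It is diagonalized by a smooth matrix independent of $\mathbf k$. The terms of order $x$ in (15) and (16) are already antisymmetric.

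Gronwall's inequality now bounds the solution by its initial data, uniformly in $\mathbf k$. For bounded $k$ the same conclusion follows directly from (11)–(16). Hence **the linearized Einstein–Dirac equations are well posed whenever $\kappa,\mu,\lambda>0$**.

## 4 The fermion field as inflaton

### 4.1 Cosmological solutions

Let $F\propto\Psi^p$ and $V\propto\Psi^q$, with positive coefficients and $0<p<2/3$. Then $S\propto\Psi^{1-3p/2}$ and $H^2\propto U\propto\Psi^{q-2p}$. From (4) and (5),

$$\kappa=\frac{27p^2}{(2-3p)^2},\qquad \epsilon=\frac{3(q-2p)}{2-3p}.\tag{18}$$

The exponents fix $\kappa$ and $\epsilon$ independently. Throughout this section we take

$$0<\kappa<\epsilon\le1/20 .\tag{19}$$

Then $\mu,\lambda>0$, section 3.3 applies, and

$$a\propto t^{1/\epsilon},\qquad x\propto a^{-(1-\epsilon)},\qquad s\propto a^{-(3-\epsilon)} .\tag{20}$$

The original scale factor $a/\sqrt{2F}$ is a positive power of $a$, so it also accelerates. By contrast, the exponential solution of [4] has $p=q=1$ and contracts in the frame (2).

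### 4.2 Decoupling of the spin

By (20), the ratio $s$ decays quickly. Setting formally $s=0$ in (12) and (14) gives the *reduced system*

$$\zeta'=\tfrac16\Pi-\tfrac23xG,\qquad \Pi'=-(3-\epsilon)\Pi-2\kappa x^2\zeta+4\mu xG,\qquad G=-\frac{x(\Pi+6\mu\zeta)}{3C},\tag{21}$$

accompanied by (16) with zero right-hand side. This limit is singular, because (13) and (15) contain $1/s$, so it must be justified.

Follow a mode from a time when $x=x_i$ and $s=s_i\le1$. The number $x_i$ is fixed and may be arbitrarily large. Write $\mathbf w=(\zeta,\Pi,G,Y,z,y,h,h')$. The constants $K$, and those in the $O$ symbols, depend only on $\kappa,\mu,x_i$.

Introduce $Z=G+x(\Pi+6\mu\zeta)/(3C)$. Equations (13) and (14) become

$$Z'=\mu Z-C_1Y/s+O(x)|\mathbf w|,\qquad sY'=CZ-\mu sY .\tag{22}$$

The terms in $1/s$ cancel in the derivative of $CZ^2+C_1Y^2$, and one finds

$$(CZ^2+C_1Y^2)'=2\mu(CZ^2-C_1Y^2)+O(x+s)|\mathbf w|^2,$$

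$$(sZY)'=CZ^2-C_1Y^2+O(s)|\mathbf w|^2 .$$

Consider therefore

$$\begin{aligned}\mathcal E={}&CZ^2+C_1Y^2-2\mu sZY+|z|^2+|y|^2\\&+\Big(\zeta+\frac{\Pi}{6(3-\epsilon)}\Big)^2+\Pi^2+\Big|h+\frac{h'}{3-\epsilon}\Big|^2+|h'|^2 .\end{aligned}$$

Since $C,C_1\ge4\mu$ and $s\le1$, this quantity is comparable to $|\mathbf w|^2$. The last four terms do not increase when $x=s=0$. Together with (15), this gives $\mathcal E'\le K(x+s)\mathcal E$. Both $x$ and $s$ are integrable in $\ln a$, so

$$|\mathbf w|\le K|\mathbf w_i|\quad\text{at all later times.}\tag{23}$$

Next let $\mathbf q=(\zeta,\Pi)$, and write (21) as $\mathbf q'=\mathsf L\mathbf q$. The exact equations (11) and (12) are

$$\mathbf q'=\mathsf L\mathbf q+\mathbf c\,Z+O(s)|\mathbf w|,\qquad \mathbf c=x\big(-\tfrac23,\,4\mu\big).$$

By (22), $Z=s(Y'+\mu Y)/C$. Hence $\hat{\mathbf q}=\mathbf q-sY\mathbf c/C$ satisfies

$$\hat{\mathbf q}'=\mathsf L\hat{\mathbf q}+O(s)|\mathbf w| .$$

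The forward propagator of $\mathsf L$ is uniformly bounded, because $\mathsf L$ differs by $O(x^2)$ from the system $\zeta'=\Pi/6$, $\Pi'=-(3-\epsilon)\Pi$. The same comparison shows that $\zeta$ has a limit as $a\to\infty$. Equation (16) is treated in the same way.

Variation of constants, with (23) and $\int s\,d\ln a=s_i/(3-\epsilon)$, yields

$$|\zeta-\zeta_{\rm red}|+|h-h_{\rm red}|\le Ks_i|\mathbf w_i| .\tag{24}$$

Here $\zeta_{\rm red}$ and $h_{\rm red}$ solve the reduced equations with the same initial $\zeta,\Pi,h,h'$. The estimate holds **up to $a=\infty$ and for every direction of $\mathbf k$**. At fixed $x_i$ one has $s_i\propto k^{-(3-\epsilon)/(1-\epsilon)}$, so the error disappears rapidly for modes that leave the horizon later.

### 4.3 Primordial spectra

The system (21) follows from $L_1$ with $Y=0$. Eliminating $G$ gives

$$L_1=3\dot\zeta^2-\kappa P^2\zeta^2-\lambda g\,(\dot\zeta+\mu H\zeta)^2,\qquad g=\frac{x^2}{x^2+\lambda\mu}.$$

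Integrate the mixed term by parts, using $g'=-2(1-\epsilon)g(1-g)$ and $\lambda\mu g=x^2(1-g)$. The result is $L_1=Q\dot\zeta^2-WP^2\zeta^2$, with

$$Q=\kappa g+3(1-g),\qquad W=\kappa g-(1-g)\big[1+2(1-\epsilon)g\big].\tag{25}$$

This displays the role of the coupling. For $\kappa=0$, the ratio $W/Q$ tends to $-(1-2\epsilon/3)$ at short wavelengths, which is a gradient instability. For $\kappa>0$, both $Q$ and $W$ tend to $\kappa$. The mode then propagates at the speed of light, has positive energy, and admits a Bunch–Davies state.

Put $\nu=1/(1-\epsilon)$ and $\tau=\nu x$, so that $a\propto\tau^{-\nu}$. The mode equation is

$$(\tau^{-2\nu}Q\,\zeta_\tau)_\tau+\tau^{-2\nu}W\zeta=0,\qquad g=\frac{\tau^2}{\tau^2+\tau_0^2},\quad \tau_0^2=\lambda\mu\nu^2 .\tag{26}$$

For $u=\tau^{-\nu}\zeta$ it becomes

$$(Qu_\tau)_\tau+\tilde Wu=0,\qquad \tilde W=W+\frac{\nu Q_\tau}{\tau}-\frac{\nu(\nu+1)Q}{\tau^2}.\tag{27}$$

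The differences $Q-\kappa$ and $\tilde W-\kappa$ are $O(\tau^{-2})$. Every solution $u$ is therefore asymptotic to a combination of $e^{\pm i\tau}$, and

$$E=Qu_\tau^2+\tilde Wu^2\tag{28}$$

has a limit as $\tau\to\infty$. The canonically normalized Bunch–Davies mode is

$$\zeta_{BD}\sim\frac{e^{i\tau}}{a\sqrt{4\kappa k}}=\frac{H_k}{\sqrt{4\kappa k^3}}\Big(\frac\tau\nu\Big)^{\nu}e^{i\tau},$$

where $H_k$ is the value of $H$ at $x=1$.

To find its value at $\tau=0$, let $d$ be the real solution of (26) defined by

$$d(\tau)=\int_0^\tau\frac{t^{2\nu}j}{Q}\,dt,\qquad j(\tau)=1-\int_0^\tau t^{-2\nu}Wd\,dt .\tag{29}$$

Let $E_\infty$ be the limit of (28) for $u=\tau^{-\nu}d$. It depends only on $\kappa$ and $\epsilon$, and $u$ has asymptotic amplitude $\sqrt{E_\infty/\kappa}$. The Wronskian $\tau^{-2\nu}Q(\zeta_{BD}\,d_\tau-d\,\partial_\tau\zeta_{BD})$ is constant and equals $\zeta_{BD}(0)$ at the origin. Evaluating it at infinity gives

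$$|\zeta_{BD}(0)|^2=\frac{H_k^2\,\nu^{-2\nu}E_\infty}{4k^3}.$$

The tensor equation is (26) with $Q=W=1$. In that case

$$d=2^{\nu-1/2}\,\Gamma(\nu+\tfrac12)\,\tau^{\nu+1/2}J_{\nu+1/2}(\tau),$$

and the corresponding limit is $E_0=4^\nu\,\Gamma(\nu+\frac12)^2/\pi$.

We now specify the data for the full system. At $x=x_i$, the variables $\zeta,\Pi,h,h'$ have the Bunch–Davies statistics of the reduced equations. The remaining variables are arbitrary, subject to

$$\langle|\mathbf w_i|^2\rangle=O\big(H_k^2/(k^3s_i)\big).$$

This allows fluctuations of zero-point size in $G,Y,z,y$, whose symplectic form in (9) is proportional to $a^3S$ rather than $a^3H$. By (24) and the triangle inequality for root mean squares, the late-time spectra of the full system are

$$\mathcal P_\zeta=\frac{H_k^2}{8\pi^2}\,\nu^{-2\nu}E_\infty\big[1+O(\sqrt{s_i})\big],\qquad 
\mathcal P_h=\frac{2H_k^2}{\pi^2}\,\nu^{-2\nu}E_0\big[1+O(\sqrt{s_i})\big].\tag{30}$$

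Any statistical anisotropy is confined to the error terms. Since $H_k\propto k^{-\epsilon/(1-\epsilon)}$, the leading terms give

$$n_s-1=n_T=-\frac{2\epsilon}{1-\epsilon},\qquad r=\frac{16E_0}{E_\infty}.\tag{31}$$

The overall amplitude is set by the coefficient of $V$.

### 4.4 Tensor-to-scalar ratio

We bound $E_\infty$ from below by a monotonicity argument of Sonin's type. Assume $\kappa\le\mu$, and let $\tau_1^2=2\tau_0^2/\kappa$. Then $\tau_1>1$, and $(1-g)/g=\kappa/2$ at $\tau_1$. The coefficients have three properties.

**(a)** $Q$ is decreasing, and $Q(\tau_1)<5\kappa/2$. Both statements follow from (25).

**(b)** $W\le0$ on $(0,\tau_1]$. Indeed,

$$\frac Wg=\kappa-\frac{1-g}{g}\big[1+2(1-\epsilon)g\big].$$

If $g\ge10/19$, the bracket is at least $2$ and its prefactor is at least $\kappa/2$. Otherwise the prefactor exceeds $9/10>\kappa$.

**(c)** $\tilde W$ is increasing on $[\tau_1,\infty)$. There $g>1/2$, so $dW/dg=1+\kappa+2(1-\epsilon)(2g-1)>0$. The functions $Q_\tau/\tau=-2\lambda\tau_0^2/(\tau^2+\tau_0^2)^2$ and $-Q/\tau^2$ are also increasing.

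Since $\tilde W(\tau_1)<0$ and $\tilde W(\infty)=\kappa$, property (c) shows that $\tilde W$ has exactly one zero $\tau_2>\tau_1$. We follow $u=\tau^{-\nu}d$ through three intervals.

On $(0,\tau_1]$, equation (29) and (b) show that $d>0$ and that $j\ge1$ is non-decreasing. By (a), $j/Q$ is increasing, so $d\le\tau d_\tau/(2\nu+1)$. Therefore

$$u_\tau=\tau^{-\nu}\Big(d_\tau-\frac{\nu d}{\tau}\Big)\ge\frac{\nu+1}{2\nu+1}\,\frac{\tau^\nu}{Q}.$$

On $[\tau_1,\tau_2]$ we have $\tilde W\le0$. By (27), $u$ stays positive and $Qu_\tau$ increases. Hence $Qu_\tau^2=(Qu_\tau)^2/Q$ increases.

On $[\tau_2,\infty)$, equation (27) with (a) and (c) gives $E_\tau=-Q_\tau u_\tau^2+\tilde W_\tau u^2\ge0$.

At $\tau_2$ one has $E=Qu_\tau^2$, so the three steps combine to give

$$E_\infty\ge\Big(\frac{\nu+1}{2\nu+1}\Big)^2\frac{\tau_1^{2\nu}}{Q(\tau_1)}\ge\Big(\frac{2-\epsilon}{3-\epsilon}\Big)^2\,\frac{4\lambda\mu\nu^2}{5\kappa^2}.$$

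The function $E_0$ is logarithmically convex in $\nu$. It equals $1$ at $\nu=1$ and $8/\pi$ at $\nu=3/2$, so $E_0\le(8/\pi)^{2(\nu-1)}$. Moreover, $\ln\nu\ge\epsilon\ge0.95(\nu-1)$ and $\ln(8/\pi)<0.95$, whence $E_0\le\nu^2$. Using (19) once more,

$$\boxed{\;r\le\frac{20}{\lambda}\Big(\frac{3-\epsilon}{2-\epsilon}\Big)^2\frac{\kappa^2}{\mu}<\frac{16\kappa^2}{\epsilon-\kappa}\qquad(2\kappa\le\epsilon).\;}\tag{32}$$

In particular, $r\to0$ as $\kappa\to0$ at fixed $\epsilon$.

It remains to check that $E_\infty$ is continuous in $\kappa\in(0,\epsilon]$. For each $\tau>0$, the functions $Q$ and $W$ are continuous in $\kappa$. They are bounded, and $Q\ge\kappa$. Dominated convergence in the iteration of (29) then gives continuity of $d$ and $j$ on bounded intervals. The $O(\tau^{-2})$ tails in (27) are locally uniform in $\kappa$, which gives continuity of the asymptotic amplitude.

At $\kappa=\epsilon$ one has $Q=W=\epsilon$ and $E_\infty=E_0/\epsilon$. Thus $r\to16\epsilon$ as $\kappa\to\epsilon$. By the intermediate value theorem and (18), **every pair**

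$$\frac{17}{19}\le n_s<1,\qquad 0<r<\frac{16(1-n_s)}{3-n_s}\tag{33}$$

**is produced by monomial $F$ and $V$.** The upper limit on $r$ is the prediction of a canonical scalar field with the same expansion law.

As an example, take

$$F\propto\Psi^{1/40},\qquad V\propto\Psi^{3/50}.$$

Then $\epsilon=6/385$ and $\kappa=27/5929$, and (31) and (32) give

$$n_s=\frac{367}{379}\simeq0.968,\qquad r<0.031 .\tag{34}$$

These values agree with $n_s=0.9649\pm0.0042$ [17] and $r<0.036$ [18]. A canonical scalar field with the same $\epsilon$ would give $r\simeq0.25$.

## 5 The fermion field as inflaton, dark matter and dark energy

### 5.1 Cosmological solutions

We now give the inflation an exit. With $v=S/S_*$, define

$$\rho(v)=\Lambda+\rho_*f(v),\qquad f=v(v+\beta)(1+v)^{l-2},\qquad \kappa(v)=\frac{\kappa_0v^2}{(1+v)^2},$$

where $\kappa_0=27b^2/4$ and $l=2\epsilon_0/3$. The functions in (1) are given parametrically by

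$$\Psi=S_*v(1+v)^{3b/2},\qquad F=\tfrac12(1+v)^b,\qquad V=(1+v)^{2b}\Big(1-\frac{\kappa(v)}{3}\Big)\rho(v).\tag{35}$$

The constants satisfy $b>0$, $2\kappa_0<\epsilon_0\le1/20$, $0<\beta\le1$ and $0<\Lambda\le\rho_*$. The choice $b=2/77$, $l=4/385$ gives the exponents of (34) at large $\Psi$.

The map $v\mapsto\Psi$ is a diffeomorphism of $(0,\infty)$, and $F>1/2$. The function $\kappa(v)$ agrees with (5), and the Friedmann equation becomes

$$3H^2=\rho(v),\qquad v\propto a^{-3}.\tag{36}$$

To check that $\mu>0$, put $\theta=v/(1+v)$. Then $f\ge\theta^2$, and

$$\frac{d\ln f}{d\ln v}=1+\frac{v}{v+\beta}-(2-l)\theta\ \ge\ 1-\theta+l\theta\ \ge\ l .$$

It follows that

$$\epsilon=\frac32\frac{d\ln\rho}{d\ln v}\ \ge\ \epsilon_0\frac{\rho_*f}{\Lambda+\rho_*f}\ \ge\ \frac{\epsilon_0\theta^2}{2}\ >\ \kappa_0\theta^2=\kappa .\tag{37}$$

Thus $\kappa,\mu,\lambda>0$ along the entire solution. For $\Lambda\ll\beta^2\rho_*$ and $\beta\ll1$, equation (36) has three regimes.

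1. *Primordial Universe* ($v\gg1$). Here $\rho\simeq\rho_*v^l$, with $\kappa\to\kappa_0$ and $\epsilon\to\epsilon_0$. This is the inflation of section 4.

2. *Exit* ($\beta\ll v\ll1$). Here $\rho\simeq\rho_*v^2\propto a^{-6}$, and the field is a stiff fluid. Suppose that radiation of density $\delta\rho_*$ is present at $v=1$, with $\beta\ll\delta^{3/2}\ll1$ and $\Lambda$ negligible. It then dominates for $(\beta/\delta)^3\ll v\ll\delta^{3/2}$, as in reheating through a stiff era [19].

3. *Present Universe* ($v\ll\beta$). Here $\rho\simeq\Lambda+\beta\rho_*v$, which describes dark energy and dark matter. To first order in $\Psi$ one recovers the forms $V=\Lambda+V_0\Psi$ and $F=(1-\xi\Psi)/2$ of [4], with the opposite sign of their constant $\xi$.

### 5.2 Perturbations

By (37) and section 3.3, the linearized equations of (1) are well posed during the whole evolution.

On a compact interval of $v$, the ratio $s=S_*v/H$ is uniformly small when $S_*$ is small, while $\kappa,\mu,H$ do not depend on $S_*$. The argument of section 4.2 then applies. Derivatives of $\kappa$ and $\mu$ only add bounded coefficients, so $\mathcal E'\le K\mathcal E$. Hence (24) holds with a constant depending on the interval, and the perturbations follow (21).

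As $v\to\infty$, the coefficients of (21) converge to those of section 4. At $x=0$, the system has the solution $\zeta=$ constant, $\Pi=0$ in every era. This is the mode that carries the primordial perturbation through the exit.

For the late Universe, define $\mathcal R=\zeta+\Pi/(6\mu)$. Using $\mu'/\mu=M'/M-3+2\epsilon$ in (21), we find

$$\mathcal R'=-\frac{\Pi}{6\mu}\Big(\kappa+\frac{M'}{M}\Big)-\frac{\kappa x^2}{3\mu}\,\zeta .\tag{38}$$

As $v\to0$, one has $\kappa=O(v^2)$ and $MS=v\,d\rho/dv-2\kappa\rho/3=\beta\rho_*v+O(v^2)$. Thus $M'/M$ and $\kappa/\mu$ are $O(v)$.

To leading order, $\mathcal R$ is therefore constant, $\mu=\epsilon$ and $G=-x\mathcal R/2$. The comoving density contrast $\delta_m=3(\zeta-\mathcal R)$ then satisfies $\delta_m'=-\epsilon\delta_m+x^2\mathcal R$, so that

$$\delta_m=k^2\,\mathcal R\,H\int\frac{da}{(aH)^3}.\tag{39}$$

This is the growth law of cold dark matter with a cosmological constant [20].

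## 6 Final remarks and conclusions

We have solved the constraints of the linearized Einstein–Dirac equations with a non-minimal coupling and used the result to compute the primordial spectra.

*Fermion field as inflaton* – The coupling removes the gradient instability of the reduced mode. Monomial $F$ and $V$ cover the whole region (33), with the explicit bound (32) and the error estimate (24). This does not contradict the estimate of [1], which concerns minimal coupling and a different initial state.

*Fermion field as inflaton and dark sector* – The functions (35) join this inflation to dark matter and dark energy without a change of sign of $F$. Table 1 compares the models.

| Model | $F>0$ | Inflation | Spectra | Dark sector |
|---|---|---|---|---|
| $F=\omega\Psi$ [4] | Yes | Exponential | Not computed | No |
| $F=(1-\xi\Psi)/2$ [4] | Not in inflation | $a\propto t^2$ | Not computed | Yes |
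| Example (34) | Yes | Power law | $n_s\simeq0.968$, $r<0.031$ | No |
| Model (35) | Yes | Power law with exit | Those of section 4 as $v\to\infty$ | Yes |

*Table 1. Couplings and their cosmological consequences.*

The results have the following limitations.

- They concern linear perturbations of a spinor at rest. Non-Gaussianity has not been computed, and transient growth is known to enhance it [14].
- The spinor is a classical effective field, as in [4]. Its rapidly oscillating mode has negative energy and the superluminal front speed (17). The frequency $M\propto a^3H^2$ exceeds the Planck scale during a long inflation. We make no claim about a quantum theory of that mode.
- The production of radiation is not derived, and perturbations of radiation and baryons are not included.

## Appendix. Quadratic Lagrangian

Write the lapse as $N=1+A$ and the shift as $N^j$. Put $B=\partial_jN^j$ and $\boldsymbol\Omega=\nabla\times\mathbf N$. The sign $\cong$ denotes equality through second order, up to total derivatives and terms independent of the perturbations. The operator $|\nabla|/a$ is written as $P$.

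Only the totally antisymmetric part of the spin connection enters the Dirac Lagrangian. For a tetrad adapted to the slices,

$$\begin{aligned}\mathcal L_D={}&\mathrm{Re}\big[i\chi^\dagger(\partial_t-N^j\partial_j)\chi\big]+Ne^j_a\,\mathrm{Re}\big[i\chi^\dagger\alpha^a\partial_j\chi\big]\\&-\tfrac14\varepsilon_{abc}\,e^j_a\big(\dot e_{bj}-N^l\partial_le_{bj}-e_{bl}\partial_jN^l\big)\chi^\dagger\Sigma_c\chi+\mathcal L_5,\end{aligned}\tag{A1}$$

where $\alpha^a=\gamma^0\gamma^a$ and $\Sigma_c=\mathrm{diag}(\sigma_c,\sigma_c)$. The coefficient $-1/4$ is the one required by invariance under time-dependent rotations of the triad.

The term $\mathcal L_5$ is proportional to $\varepsilon^{jkl}e_{aj}\partial_ke_{al}\,\chi^\dagger\gamma^5\chi$. The first factor is of second order for the symmetric triad (6), and the second vanishes on the background. Thus $\mathcal L_5$ can be dropped.

**First term of (A1).** By (7), $\chi^\dagger\chi=n(e^{3\zeta}+2|\xi|^2)$. The operator $\boldsymbol\sigma\cdot\nabla/|\nabla|$ is unitary, so this term is

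$$\cong n\big[Me^{3\zeta}+\vartheta(B-3\dot\zeta)+2M(X^2+Y^2+|y|^2)+2Y\dot X+\mathrm{Re}\,i(z^*\dot z+y^*\dot y)\big].\tag{A2}$$

**Second term.** The quantity $\mathrm{Re}[i\chi^\dagger\alpha^j\partial_j\chi]/a$ has the first-order part $-nPY$. Its second-order part is $\cong nP[-2\vartheta X-3\zeta Y+2\,\mathrm{Re}(iz^*y)]$. It is multiplied by $1+A-\zeta$, while the contribution of $h$ is a divergence because $\partial_jh_{aj}=0$. This gives

$$\cong nP\big[-(A+2\zeta)Y-2\vartheta X+2\,\mathrm{Re}(iz^*y)\big].\tag{A3}$$

**Third term.** To first order, $\chi^\dagger\boldsymbol\Sigma\chi=n(2\,\mathrm{Re}\,z,\,2\,\mathrm{Im}\,z,\,1+3\zeta)$. For the triad (6),

$$\varepsilon_{abc}e^j_a\dot e_{bj}=-\tfrac14\varepsilon_{abc}h_{al}\dot h_{bl}+\dots,$$

$$e^j_ae_{bl}\partial_jN^l=\partial_aN^b-\tfrac12h_{aj}\partial_jN^b+\tfrac12h_{bl}\partial_aN^l+\dots$$

The term $e^j_aN^l\partial_le_{bj}$ is symmetric at this order and drops out. Using $\partial_aN^l=\partial_lN^a+\varepsilon_{alm}\Omega_m$ and the transversality and tracelessness of $h$, we obtain

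$$\cong\frac n{16}\varepsilon_{ab3}h_{al}\dot h_{bl}+\frac n4\,\boldsymbol\Omega\cdot\mathbf J .\tag{A4}$$

**Remaining terms of (3).** Since $\phi$ and $U$ are unperturbed, these have the single-field form of [10]. Add to them the term $nMe^{3\zeta}$ of (A2). The terms in $e^{3\zeta}$ and $Ae^{3\zeta}$ that are free of derivatives of the perturbations cancel by (4), leaving

$$\begin{aligned}\cong a^3\Big[&-3(\dot\zeta-HA)^2+\kappa H^2A^2+P^2\zeta^2+2P^2A\zeta+2B(\dot\zeta-HA)\\&+\tfrac14|\boldsymbol\Omega|^2+\tfrac18\big(\dot h_{ij}\dot h_{ij}-P^2h_{ij}h_{ij}\big)\Big].\end{aligned}\tag{A5}$$

**Elimination of the auxiliary fields.** The vector $\boldsymbol\Omega$ is transverse, so its equation is $\boldsymbol\Omega=-S\mathbf J^T/2$. Substitution gives the last term of (9). The remaining terms in $z,y,h$ are $L_2$ and $L_3$.

The fields $B$ and $\vartheta$ form an algebraic pair, and the equation of $\vartheta$ is $B=3\dot\zeta+2PX$. After this substitution, the terms containing $A$, divided by $a^3$, are

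$$-\lambda H^2A^2+AP(2P\zeta-4HX-SY)=-\lambda H^2A^2-4HPGA .$$

Hence $A=-2PG/(\lambda H)$, and the scalar Lagrangian divided by $a^3$ becomes

$$3\dot\zeta^2+4PX\dot\zeta+P^2\zeta^2+\frac{4P^2G^2}{\lambda}+2SY\dot X+4\mu H^2(X^2+Y^2)-2SP\zeta Y .\tag{A6}$$

Finally, insert $X=G+P\zeta/(2H)-SY/(4H)$ and use

$$a^3\Big(P^2\zeta^2+\frac{2P^2\zeta\dot\zeta}{H}\Big)\cong-a^3\epsilon P^2\zeta^2,$$

$$2a^3SY\dot X\cong a^3\Big[2SY\dot G+\frac{SPY\dot\zeta}{H}+(\epsilon-1)SP\zeta Y+\frac{3-\epsilon}{4}S^2Y^2\Big].$$

The terms in $Y\dot\zeta$ cancel. The coefficients of $P^2\zeta^2$, $SP\zeta Y$ and $S^2Y^2$ are, respectively,

$$\mu-\epsilon=-\kappa,\qquad \epsilon-3-\mu=-\lambda,\qquad \frac{3-\epsilon+\mu}{4}=\frac\lambda4 .$$

Thus (A6) equals $L_1$ up to a total derivative, which establishes (9) and (10).

## References

[1] C. Armendáriz-Picón and P. B. Greene, Gen. Rel. Grav. 35, 1637 (2003).

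[2] M. O. Ribas, F. P. Devecchi and G. M. Kremer, Phys. Rev. D 72, 123502 (2005).

[3] R. C. de Souza and G. M. Kremer, arXiv:0807.1965.

[4] G. Grams, R. C. de Souza and G. M. Kremer, *Fermion field as inflaton, dark energy and dark matter*, arXiv:1407.5481.

[5] T. Watanabe, arXiv:0902.1392.

[6] D. Benisty, E. I. Guendelman, E. N. Saridakis, H. Stoecker, J. Struckmeier and D. Vasak, arXiv:1905.03731.

[7] S. Farnsworth, J.-L. Lehners and T. Qiu, arXiv:1709.03171.

[8] A. La Delfa, arXiv:2604.13143.

[9] M. Goray, arXiv:2609.00041.

[10] J. Maldacena, JHEP 05, 013 (2003).

[11] F. Lucchin and S. Matarrese, Phys. Rev. D 32, 1316 (1985); D. H. Lyth and E. D. Stewart, Phys. Lett. B 274, 168 (1992).

[12] D. Bettoni and S. Liberati, arXiv:1502.06613.

[13] S. Cremonini, Z. Lalak and K. Turzyński, JCAP 03, 016 (2011); S. Garcia-Saenz, S. Renaux-Petel and J. Ronayne, arXiv:1804.11279.

[14] S. Garcia-Saenz and S. Renaux-Petel, arXiv:1805.12563.

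[15] *Exact Multifield Perturbations Beyond de Sitter*, arXiv:2612.29224.

[16] H. Motohashi, T. Suyama and K. Takahashi, Phys. Rev. D 94, 124021 (2016).

[17] Planck Collaboration, arXiv:1807.06211.

[18] BICEP/Keck Collaboration, Phys. Rev. Lett. 127, 151301 (2021).

[19] L. H. Ford, Phys. Rev. D 35, 2955 (1987); B. Spokoiny, Phys. Lett. B 315, 40 (1993).

[20] D. J. Heath, Mon. Not. R. Astron. Soc. 179, 351 (1977).
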